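\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fqm}{\mathbb{F}_{q^m}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dSR}{\mathrm{d}_{\mathsf{SR}}}
\DeclareMathOperator{\Rel}{Rel}

\title{Linearized Reed--Solomon Codes over Small Fields Achieve List-Decoding Capacity, with Applications to Support-Constrained Generator Matrices}
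\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linearized Reed--Solomon (LRS) code over $\Fqm$ with $\ell$ blocks of maximum length $r$ exists as soon as $q>\ell$ and $m\ge r$. We show that a constant factor in $m$ is enough for these codes to achieve list-decoding capacity in the sum-rank metric. For every $q>\ell$ and every choice of block representatives, a long LRS code of rate $R$ with random column multipliers and $m=O(Lr/\eps)$ is, with high probability, average-radius list decodable with list size $L$ up to relative radius $\frac{L}{L+1}(1-R-\eps)$. The extension degree does not depend on the dimension or on the number of blocks, so the field size is polynomial in the length $n$ when $r$ is bounded. We derive two results on generator matrices whose rows have prescribed sum-rank supports. A single LRS code with $m=O(r/\eps^2)$ fulfills all support constraints that satisfy the GM--MDS condition with slack $\eps n$. Moreover, constraints of at most $h$ different types can be fulfilled without slack if $q>\max\{\ell,h\}$ and $m\ge 2rh+h^2$. The previous bound, for Hamming supports, requires $m$ to grow linearly with the dimension.
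\end{abstract}

\section{Introduction}

When an encoder is distributed over nodes that each see only part of the data, its generator matrix must have zeros in prescribed positions. Dau, Song and Yuen \cite{DSY} asked which patterns of zeros are compatible with the MDS property over small fields. Their conjectured answer is now the GM--MDS theorem.

\begin{theorem}[GM--MDS \cite{Lovett,YH}]\label{thm:gmmds}
Let $Z_1,\dots,Z_k\subseteq\{1,\dots,n\}$ and $q\ge n+k-1$. Some $[n,k]_q$ generalized Reed--Solomon code has a generator matrix whose $i$-th row vanishes on $Z_i$ for all $i$ if and only if
\begin{equation}\label{eq:gmmds}
\Big|\bigcap_{i\in\Omega}Z_i\Big|+|\Omega|\le k\qquad\text{for all nonempty }\Omega\subseteq\{1,\dots,k\}.
\end{equation}
\end{theorem}

Yildiz and Hassibi \cite{YHGab} proved an analogue for Gabidulin codes. Liu, Wei, Wachter-Zeh and Schwartz carried it over to linearized Reed--Solomon (LRS) codes, which are maximum sum-rank distance (MSRD) codes.

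\begin{theorem}[\cite{LWWS}]\label{thm:source}
Assume \eqref{eq:gmmds}, and split the $n$ positions into $\ell$ blocks of length at most $r$. If $q>\ell$ and $m\ge\max\{k-1+\log_qk,\,r\}$, then some $[n,k]_{q^m}$ LRS code has a generator matrix whose $i$-th row vanishes on $Z_i$ for all $i$.
\end{theorem}

The reason to prefer LRS codes to Gabidulin codes is that they need only $m\ge r$ instead of $m\ge n$. At constant rate, Theorem~\ref{thm:source} gives up this advantage. This paper studies how much of the GM--MDS theory, and of its main consequence, optimal list decoding, survives when $m$ is proportional to $r$.

\subsection{Related Work on Support-Constrained Generator Matrices}

Brakensiek, Gopi and Makam \cite{BGM} showed that an MDS code fulfills all constraints satisfying \eqref{eq:gmmds} exactly when its dual has optimal average-radius list decodability. Here, optimal means relative radius $\frac{L}{L+1}(1-R)$ at rate $R$ for every list size $L$, which is the generalized Singleton bound \cite{ST}. With a gap $\eps$ to this bound, random Reed--Solomon codes need only a field of quadratic \cite{GZ} or linear \cite{AGL} size. Levi, Mosheiff and Shagrithaya \cite{LMS} gave a proof that avoids Theorem~\ref{thm:gmmds}.

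In the rank metric, the sets $Z_i$ are replaced by subspaces. Guo, Xing, Yuan and Zhang \cite{GXYZ1} developed this theory. They showed that random Gabidulin codes attain the generalized Singleton bound with $m=O_L(n^2)$ and approach it with $m$ linear in $n$ \cite{GXYZ2}. By the erratum to \cite{GXYZ1}, both results assume $q\ge n-k-1$. Yuan and Zhu \cite{YZ} recently obtained radius $1-R-\eps$ and list size $O(1/\eps)$ for every $q$, with $m=O(n/\eps^2)$. Zullo \cite{Zullo} treats subspace constraints for random puncturings of arbitrary maximum rank distance codes.

\subsection{Related Work in the Sum-Rank Metric}

LRS codes were introduced in \cite{MP}; see \cite{MSK} for their applications. Puchinger and Rosenkilde \cite{PR} proved that all LRS codes have exponentially large lists above a certain radius, and that some have such lists just above half the minimum distance. Positive results are known for unstructured random codes \cite{LBW}, for folded LRS codes \cite{HB}, and for subcodes of LRS and folded LRS codes \cite{SYZ}. To our knowledge, LRS codes themselves have not been shown to achieve capacity outside the Hamming and rank metrics.

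\subsection{Our Contribution}

Our main result, Theorem~\ref{thm:ld}, is that random LRS codes approach the generalized Singleton bound in the sum-rank metric with $m=O(Lr/\eps)$. It holds for every $q>\ell$ and for arbitrary prescribed block representatives. In particular, radius $1-R-\eps$ and list size $O(1/\eps)$ are reached with $m=O(r/\eps^2)$. The field size is thus a constant power of the smallest size for which LRS codes exist at all. The case $\ell=1$ recovers the parameters of \cite{YZ}.

We also remove the dependence of $m$ on $k$ in Theorem~\ref{thm:source} in two situations, both for general sum-rank supports. Theorem~\ref{thm:universal} gives one code that fulfills all constraints with slack $\eps n$. Theorem~\ref{thm:exact} needs no slack when the number of different constraints is bounded, as it is in a network with a bounded number of messages.

The proofs in \cite{YHGab,LWWS,GXYZ1} regard a determinant as a polynomial in the evaluation points. Its degree is of order $q^k$, so this approach gives no information when $m$ is much smaller than $k$. We use no such determinant for list decoding. Instead, a bad list determines a vector space over the skew field of fractions of the skew polynomial ring. We show that this space can be recovered after deleting any one column multiplier, and that it confines some column multiplier to an $\Fq$-subspace of dimension less than $r(L+1)$.

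Several ideas come from the Hamming metric. Repeatedly deleting a predictable position is due to \cite{GZ,AGL}, and our minimal patterns are subspace versions of the weakly partition-connected hypergraphs used there. Spans of polynomial solutions over a rational function field appear in \cite{LMS}. Partitioning a list along a flag of subspaces appears in \cite{CZ}. The passage from list decoding to generator matrices follows \cite{BGM,GXYZ1}.

Section~\ref{sec:prelim} contains the preliminaries. Section~\ref{sec:ld} proves the list-decoding results assuming one claim, and Section~\ref{sec:gm} treats support constraints. The claim is proved in Section~\ref{sec:claim}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

Let $[b]=\{1,\dots,b\}$. Fix block lengths $n_1,\dots,n_\ell$, and put $n=\sum_ln_l$ and $r=\max_ln_l$. Write
\[
E=\Fq^n=E_1\oplus\dots\oplus E_\ell,\qquad E_l=\Fq^{n_l}.
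\]
A subspace $V\subseteq E$ is a \emph{block subspace} if $V=\bigoplus_l(V\cap E_l)$. Sums, intersections and orthogonal complements of block subspaces are block subspaces. A \emph{block hyperplane} is a block subspace of dimension $n-1$.

We assume $q>\ell$ throughout. There are at most $q^{\sum_l n_l^2}\le q^{rn}$ block subspaces, and the number of block hyperplanes is
\begin{equation}\label{eq:hyperplanes}
\sum_{l=1}^{\ell}\frac{q^{n_l}-1}{q-1}<q^r .
\end{equation}
We identify $c\in\Fqm^n$ with the $\Fq$-linear map $E\to\Fqm$ given by $c(u)=\sum_jc_ju_j$.

We use Rado's theorem \cite{Rado}: over any field, subspaces $W_1,\dots,W_k$ contain linearly independent vectors $w_i\in W_i$ if and only if $\dim\sum_{i\in\Omega}W_i\ge|\Omega|$ for all $\Omega\subseteq[k]$.

\subsection{Sum-Rank Metric}

The sum-rank weight of $c\in\Fqm^n$ is the sum of the ranks of the restrictions $c|_{E_l}$. Equivalently, it is the codimension of the largest block subspace on which $c$ vanishes. The distance $\dSR(c,c')$ is the weight of $c-c'$. An $[n,k]$ code is MSRD if its minimum distance is $n-k+1$.

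\begin{definition}
A code $\cC\subseteq\Fqm^n$ is \emph{$(\rho,L)$ average-radius list decodable} if $\sum_{i=0}^L\dSR(y,c_i)>(L+1)\rho n$ for every $y\in\Fqm^n$ and all distinct $c_0,\dots,c_L\in\cC$.
\end{definition}

Every ball of radius $\rho n$ then contains at most $L$ codewords.

\subsection{Skew Polynomials}

Let $\cR=\Fqm[X;\sigma]$, where $X\alpha=\alpha^qX$, and let $N_i(a)=a^{(q^i-1)/(q-1)}$. \emph{Block representatives} are nonzero elements $a_1,\dots,a_\ell\in\Fqm$ from distinct conjugacy classes. This means that the norms $N_m(a_l)\in\Fq$ are distinct. For $f=\sum_if_iX^i\in\cR$, define the $\Fq$-linear maps
\[
f_{[l]}:\Fqm\to\Fqm,\qquad f_{[l]}(x)=\sum_if_iN_i(a_l)x^{q^i}.
\]
We need the following standard properties \cite{Ore,MP,MSK}.
\begin{enumerate}[label={\bfseries P\arabic*}]
\item\label{p:ring} $\cR$ has no zero divisors, degrees add under multiplication, and every left ideal is principal. It embeds in a skew field of fractions $\cD$, and finitely many elements of $\cD$ have a common left denominator.
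\item\label{p:prod} $(fg)_{[l]}=f_{[l]}\circ g_{[l]}$.
\item\label{p:roots} If $f\ne0$, then $\sum_l\dim_{\Fq}\ker f_{[l]}\le\deg f$.
\item\label{p:ann} For every $l$ and every $\Fq$-subspace $U\subseteq\Fqm$, there is a nonzero $g\in\cR$ with $\deg g\le\dim U$ and $g_{[l]}(U)=0$.
\end{enumerate}

\subsection{Linearized Reed--Solomon Codes}

Let $l(j)$ be the block containing position $j$. For $\beta\in\Fqm^n$, put
\[
\bG_k(\beta)=\big(N_i(a_{l(j)})\,\beta_j^{q^i}\big)_{0\le i<k,\ j\in[n]} .
\]
If $x$ is the coefficient vector of $f$ and $u\in E_l$, then $x\,\bG_k(\beta)\,u=f_{[l]}(\beta(u))$.

\begin{definition}
A vector $\beta$ of column multipliers is \emph{admissible} if it is injective on every $E_l$. In that case the row space of $\bG_k(\beta)$ is an $[n,k]_{q^m}$ \emph{LRS code}. A \emph{random LRS code} has fixed block representatives and a uniformly random admissible $\beta$.
\end{definition}

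LRS codes are MSRD by \ref{p:roots}. They are closed under duality \cite{MK}, and Appendix~\ref{app:dual} gives a short proof of the form that we use.

\begin{lemma}\label{lem:dual}
For $0<k<n$, the dual of an $[n,k]$ LRS code with block representatives $a_l$ is an LRS code with block representatives $a_l^{-1}$.
\end{lemma}

\section{LRS Codes Achieving List-Decoding Capacity}\label{sec:ld}

A \emph{pattern} is a family $\cV=(V_i)_{i\in I}$ of block subspaces, called its members. In list decoding, $V_i$ is the space on which the $i$-th codeword agrees with the received word. For $P\subseteq I$, let $V_P=\sum_{i\in P}V_i$. The space of \emph{relations} of $\cV$ is
\[
\Rel(\cV)=\Big\{(u_i)\in\bigoplus_{i\in I}V_i:\ \sum_iu_i=0\Big\},\qquad
\dim\Rel(\cV)=\sum_i\dim V_i-\dim V_I .
\]
It is the direct sum of the spaces $\Rel_l(\cV)=\Rel(\cV)\cap E_l^I$. The pattern is \emph{$\kappa$-heavy} if $|I|\ge2$ and $\dim\Rel(\cV)\ge(|I|-1)\kappa$. It is \emph{minimal $\kappa$-heavy} if, in addition, no proper subfamily is $\kappa$-heavy. For a block hyperplane $Y$, we write $\cV\cap Y=(V_i\cap Y)_{i\in I}$.

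\begin{definition}
Let $\bG$ be a matrix with $n$ columns over a field containing $\Fq$. A \emph{solution} of $\cV$ for $\bG$ is a family $(x_i)_{i\in I}$ of row vectors such that
\[
\sum_{i\in I}x_i\bG u_i=0\qquad\text{for all }(u_i)\in\Rel(\cV).
\]
It is \emph{constant} if all $x_i$ are equal, and \emph{proper} if they are pairwise distinct. The matrix $\bG$ is \emph{$(h,\kappa)$-rigid} if every minimal $\kappa$-heavy pattern with at most $h$ members has only constant solutions.
\end{definition}

\begin{lemma}\label{lem:patterns}
\leavevmode
\begin{enumerate}[label={\rm(\alph*)}]
\item Let $\cV$ be minimal $\kappa$-heavy, and let $P_0,\dots,P_w$ with $w\ge1$ be a partition of $I$. Then $(V_{P_t})_{t=0}^w$ is $\kappa$-heavy. Equivalently,
\[
\sum_{t=1}^w\dim\big(V_{P_t}\cap V_{P_0\cup\dots\cup P_{t-1}}\big)\ge w\kappa .
\]
\item $\Rel(\cV\cap Y)$ has codimension at most $|I|-1$ in $\Rel(\cV)$. In particular, if $\cV$ is $\kappa$-heavy, then $\cV\cap Y$ is $(\kappa-1)$-heavy.
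\item $\bG$ is $(h,\kappa)$-rigid if and only if no $\kappa$-heavy pattern with at most $h$ members has a proper solution.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
(a) The displayed sum telescopes to $\sum_t\dim V_{P_t}-\dim V_I$. This equals $\dim\Rel(\cV)-\sum_t\dim\Rel((V_i)_{i\in P_t})$. By minimality, it is at least $(|I|-1)\kappa-\sum_t(|P_t|-1)\kappa=w\kappa$.

(b) Each condition $u_i\in Y$ is one linear equation. Since $\sum_iu_i=0$, any $|I|-1$ of them imply the last.

(c) A proper solution of a heavy pattern restricts to a nonconstant solution of a minimal heavy subfamily. Conversely, given a nonconstant solution of a minimal heavy pattern, partition $I$ according to the value of $x_i$. The distinct values form a proper solution of $(V_{P_t})_t$, which is heavy by (a).
\end{IEEEproof}

From now on, let $h\ge2$ and
\[
\gamma=(h-1)(h-2),\qquad \theta=q^{2rh-1-m}.
\]
The following claim says that a nonconstant solution forces one column multiplier to be predictable from the others. It is proved in Section~\ref{sec:claim}.

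\begin{claim}\label{claim}
Let $\kappa\ge k+\gamma$, and let $\cV$ be a minimal $\kappa$-heavy pattern with at most $h$ members. There are sets $\cB_Y\subseteq\Fqm^n$, one for each block hyperplane $Y$, with the following properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $\cV$ has a nonconstant solution for $\bG_k(\beta)$, then $\beta\in\cB_Y$ for some $Y$.
\item Among the $q^m$ vectors $\beta$ with any given restriction $\beta|_Y$, at most $(h-1)^2q^{rh-2}$ belong to $\cB_Y$.
\end{enumerate}
\end{claim}

We have $(h-1)^2\le2^h\le q^h$ and $r+h-1\le rh$. Together with \eqref{eq:hyperplanes}, this gives
\begin{equation}\label{eq:theta}
\sum_Y(h-1)^2q^{rh-2-m}\le\theta .
\end{equation}

\begin{theorem}\label{thm:rigid}
Let $m\ge2rh$, and let $\Delta\ge\gamma$ be an integer. The generator matrix $\bG_k(\beta)$ of a random LRS code fails to be $(h,k+\Delta)$-rigid with probability at most
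\[
2\,q^{\,hrn-(m-2rh)(\Delta-\gamma+1)} .
\]
\end{theorem}
\begin{IEEEproof}
First let $\beta$ be uniform in all of $\Fqm^n$. Let $A(\cV)$ be the event that $\cV$ has a proper solution for $\bG_k(\beta)$. Let $p(\kappa)$ be the maximum of $\Pr[A(\cV)]$ over all $\kappa$-heavy patterns with at most $h$ members, with $p(\kappa)=0$ if there is none.

Let $\kappa\ge k+\gamma$ and let $\cV$ be such a pattern. Apply Claim~\ref{claim} to a minimal $\kappa$-heavy subfamily of $\cV$. Every solution of $\cV$ is a solution of $\cV\cap Y$, so
\[
A(\cV)\subseteq\bigcup_Y\big(A(\cV\cap Y)\cap\cB_Y\big).
\]
The event $A(\cV\cap Y)$ depends only on $\beta|_Y$. By Lemma~\ref{lem:patterns}(b), its probability is at most $p(\kappa-1)$. Conditioning on $\beta|_Y$ and using (ii) and \eqref{eq:theta}, we get $p(\kappa)\le\theta\,p(\kappa-1)$. Hence
\[
p(k+\Delta)\le\theta^{\Delta-\gamma+1}\le\tfrac12\,q^{-(m-2rh)(\Delta-\gamma+1)} .
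\]
There are at most $2q^{hrn}$ patterns with at most $h$ members. By Lemma~\ref{lem:patterns}(c) and the union bound, rigidity fails with probability at most half of the stated value.

Finally, $\beta$ is not admissible only if it vanishes on a one-dimensional subspace of some $E_l$. These subspaces are also counted by \eqref{eq:hyperplanes}, so this has probability at most $q^{r-m}\le\frac12$. Conditioning on admissibility therefore at most doubles the failure probability.
\end{IEEEproof}

\begin{theorem}[Main Result]\label{thm:ld}
Let $q>\ell$, $L\ge1$ and $0<\eps<1$, and assume
\[
n\ge\frac{2L^2}{\eps},\qquad m\ge\frac{6(L+1)r}{\eps}.
\]
Fix any block representatives, and let $R=k/n$. With probability at least $1-2q^{-(L+1)rn}$, a random $[n,k]_{q^m}$ LRS code has an $(L+1,\,k+\lfloor\eps n\rfloor)$-rigid generator matrix and is
\[
\Big(\frac{L}{L+1}(1-R-\eps),\ L\Big)
\]
average-radius list decodable in the sum-rank metric.
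\end{theorem}
\begin{IEEEproof}
Take $h=L+1$ and $\Delta=\lfloor\eps n\rfloor$. Then $\gamma=L(L-1)\le\Delta$, $\Delta-\gamma+1\ge\eps n/2$ and $m-2rh\ge4hr/\eps$. Theorem~\ref{thm:rigid} gives rigidity with the stated probability.

Assume rigidity. Suppose that distinct codewords $c_i=x_i\bG_k(\beta)$, $0\le i\le L$, and a word $y$ satisfy $\sum_i\dSR(y,c_i)\le L(n-k-\eps n)$. Let $V_i$ be the largest block subspace on which $y-c_i$ vanishes. Then $\dim V_i=n-\dSR(y,c_i)$, so
\[
\dim\Rel(\cV)\ge\sum_i\dim V_i-n\ge L(k+\Delta).
\]
For every relation $(u_i)$ we have $\sum_ic_i(u_i)=y(\sum_iu_i)=0$. Thus $(x_i)$ is a proper solution of a $(k+\Delta)$-heavy pattern, which contradicts Lemma~\ref{lem:patterns}(c).
\end{IEEEproof}

Applying the theorem with $\eps/2$ and $L=\lceil2/\eps\rceil$ gives the following.

\begin{corollary}\label{cor:capacity}
There is an absolute constant $C$ such that, for $n\ge C/\eps^3$, $m\ge Cr/\eps^2$ and every $q>\ell$, a random LRS code of rate $R$ is $(1-R-\eps,\lceil2/\eps\rceil)$ average-radius list decodable with probability at least $1-q^{-n}$. In particular, a field of size $(2\ell)^{O(r/\eps^2)}$ suffices.
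\end{corollary}

\begin{remark}\label{rem:lower}
The linear dependence of $m$ on $r$ cannot be improved, and the ratio $m/r$ must grow as $\eps\to0$. Let all blocks have length $r$, let $\rho=1-R-\eps$, and assume that $\rho r$ is an integer. At least $q^{t(m+r-t)}$ matrices in $\Fq^{m\times r}$ have rank at most $t$, for $t\le r\le m$ \cite{GY}. Taking $t=\rho r$ in every block shows that an average ball of radius $\rho n$ contains at least $q^{n(\rho(1-\rho)r-\eps m)}$ words of any code of rate $R$. Lists are therefore exponentially large when $m/r$ stays below $\rho(1-\rho)/\eps$ by a constant factor; compare \cite{PR}.
\end{remark}

\section{Application to Support-Constrained Generator Matrices}\label{sec:gm}

Let $0<k<n$, and let $Z_1,\dots,Z_k$ be block subspaces. A code \emph{fulfills} these constraints if it has a generator matrix whose $i$-th row vanishes on $Z_i$ for all $i$. The Hamming supports of Theorem~\ref{thm:source} are the case of coordinate subspaces. Put $Z_\Omega=\bigcap_{i\in\Omega}Z_i$. In an MSRD code, the codewords vanishing on a block subspace $Z$ form a space of dimension $\max\{k-\dim Z,0\}$. Hence the condition
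\begin{equation}\label{eq:hall}
\dim Z_\Omega+|\Omega|\le k\qquad\text{for all nonempty }\Omega\subseteq[k]
\end{equation}
is necessary for an MSRD code to fulfill the constraints.

\subsection{Codes with a Rigid Parity-Check Matrix}

Let $\bH\in\K^{d\times n}$, where $\K\supseteq\Fq$. For a block subspace $V$, let $V\otimes\K$ be its $\K$-span and put $\cC(V)=(V\otimes\K)\cap\ker\bH$. The words of $\ker\bH$ that vanish on $Z$ form the space $\cC(Z^\perp)$. For a pattern $\cV$ and an integer $\kappa$, define
\[
\mu(\cV)=\min_{\cP}\sum_{P\in\cP}(\dim V_P-\kappa),
\]
where $\cP$ runs over the partitions of $I$.

\begin{lemma}\label{lem:span}
Let $\bH\in\K^{d\times n}$ be $(h,\kappa)$-rigid. Let $\cV$ be a nonempty pattern with $\dim V_i\ge\kappa$ for all $i$. If $|I|>h$, assume moreover that $\dim V_i\ge\kappa+n/h$ for all $i$. Then
\[
\dim\sum_{i\in I}\cC(V_i)\ge\kappa-d+\mu(\cV).
\]
\end{lemma}
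\begin{IEEEproof}
We use induction on $|I|$ and, for fixed $|I|$, downward induction on $\sum_i\dim V_i$. The case $|I|=1$ is clear. If $|I|>h$, any $h$ members have at least $h\kappa$ independent relations and are therefore $\kappa$-heavy. So one of the following two cases occurs.

\emph{Case 1: some subfamily $(V_i)_{i\in P}$ with $|P|\le h$ is minimal $\kappa$-heavy.} Consider the map $(u_i)\mapsto(\bH u_i)$ on the $\K$-span of its relations. The annihilator of the image is the space of solutions, which consists of the constant families. The image is thus the space of all families in $(\K^d)^P$ with sum zero. Given $v=\sum_{i\in P}v_i\in\cC(V_P)$ with $v_i\in V_i\otimes\K$, we can therefore subtract a relation so that $\bH v_i=0$ for all $i$. Hence $\cC(V_P)=\sum_{i\in P}\cC(V_i)$. Replace the subfamily by the single member $V_P$. The left-hand side is unchanged and $\mu$ does not decrease, so the induction hypothesis applies.

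\emph{Case 2: $2\le|I|\le h$ and no subfamily is $\kappa$-heavy.} Then $\dim V_P-\kappa>\sum_{i\in P}(\dim V_i-\kappa)$ whenever $|P|\ge2$. The partition into singletons is thus the unique minimizer in $\mu(\cV)$. No member equals $E$, since it would form a heavy pair with any other member. Enlarge one member to a block subspace of dimension one higher. This increases $\mu$ by exactly one and the left-hand side by at most one, so the induction hypothesis applies again.
\end{IEEEproof}

\subsection{One Code for All Constraints}

\begin{theorem}\label{thm:universal}
Let $q>\ell$, $0<\eps<1$, $n\ge36/\eps^3$ and $m\ge48r/\eps^2$. For any block representatives there is an $[n,k]_{q^m}$ LRS code that fulfills every family $Z_1,\dots,Z_k$ with
\[
\dim Z_\Omega+|\Omega|\le k-\eps n\qquad\text{for all nonempty $\Omega\subseteq[k]$ with }Z_\Omega\ne0 .
\]
\end{theorem}
\begin{IEEEproof}
Put $h=\lceil3/\eps\rceil$, $\Delta=\lfloor\eps n/2\rfloor$, $d=n-k$ and $\kappa=d+\Delta$. Then $\Delta\ge\eps n/3\ge n/h$. Apply Theorem~\ref{thm:ld} with $\eps/2$, $L=h-1$, dimension $d$ and representatives $a_l^{-1}$. It gives an $(h,\kappa)$-rigid matrix $\bH$, and $\ker\bH$ is an LRS code with representatives $a_l$ by Lemma~\ref{lem:dual}.

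Let $V_i=Z_i^\perp$, so that $V_P=Z_P^\perp$. By Rado's theorem it suffices to show that $\dim\sum_{i\in\Omega}\cC(V_i)\ge|\Omega|$ for nonempty $\Omega$. This is clear if $Z_i=0$ for some $i\in\Omega$. Otherwise $\dim V_i\ge d+\eps n\ge\kappa+n/h$ for all $i\in\Omega$, and Lemma~\ref{lem:span} gives the lower bound $\Delta+\mu((V_i)_{i\in\Omega})$. Every term $\dim V_P-\kappa$ is nonnegative. It is at least $|P|$ if $Z_P\ne0$, and it equals $k-\Delta$ if $Z_P=0$. The lower bound is therefore at least $\min\{|\Omega|,k\}=|\Omega|$.
\end{IEEEproof}

\subsection{Constraints without Slack}

For a single family of constraints no union bound is needed, and Claim~\ref{claim} leaves a slack of only $\gamma$. Appendix~\ref{app:exact} removes this slack by adding $\gamma$ to the extension degree.

\begin{theorem}\label{thm:exact}
Let $Z_1,\dots,Z_k$ be block subspaces, at most $h$ of which are distinct. Assume
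\[
q>\max\{\ell,h\},\qquad m\ge2rh+(h-1)(h-2),
\]
and fix any block representatives. Some $[n,k]_{q^m}$ LRS code with these representatives fulfills the constraints if and only if \eqref{eq:hall} holds.
\end{theorem}

\begin{remark}
Consider arbitrary Hamming constraints $Z_1,\dots,Z_s$, and let $\widetilde k=\max_\Omega(\dim Z_\Omega+|\Omega|)<n$. The best possible distance is $n-\widetilde k+1$, and \cite{LWWS} attains it with $m\ge\max\{\widetilde k-1+\log_q\widetilde k,\,r\}$. As in that work, we can append rows with $Z_i=0$ and then keep the first $s$ rows of the generator matrix. Theorem~\ref{thm:universal} then gives distance within $\lceil\eps n\rceil$ of the optimum with $m=O(r/\eps^2)$. In the multi-source network of \cite{LWWS}, all rows belonging to one message have the same constraint. With $h-1$ messages, Theorem~\ref{thm:exact} gives the optimal distance with $m=2rh+h^2$, whatever the message lengths are.
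\end{remark}

\section{Proof of Claim 1}\label{sec:claim}

\subsection{Problem Setup}

Fix $\cV=(V_i)_{i\in I}$ as in the claim and an index $i_0\in I$. For a pattern $\cU$ with index set $I$, let $M(\cU)$ be the set of all $F=(F_i)\in\cR^I$ with $F_{i_0}=0$ and
\begin{equation}\label{eq:module}
\sum_{i\in I}(F_i)_{[l]}(\beta(u_i))=0\qquad\text{for all $l\in[\ell]$ and all }(u_i)\in\Rel_l(\cU).
\end{equation}
By \ref{p:prod}, this is a left $\cR$-module. Put $\deg F=\max_i\deg F_i$. Let $W_D(\cU)\subseteq\cD^I$ be the left $\cD$-span of the elements of $M(\cU)$ of degree less than $D$. Its dimension is at most $h-1$. Both objects depend on $\beta$, but $M(\cV\cap Y)$ and $W_D(\cV\cap Y)$ depend only on $\beta|_Y$.

To every nonzero left subspace $W\subseteq\cD^I$ on which the coordinate $i_0$ vanishes, we attach the following data. All choices are made once and for all and depend only on $W$ and $\cV$. Let $w=\dim W$.
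\begin{itemize}
\item \emph{A flag and a partition.} Let $W^1=W$, and let $P_0\ni i_0$ be the set of coordinates that vanish on $W$. For $t=1,\dots,w$, choose a coordinate that does not vanish on $W^t$, and let $W^{t+1}$ be its kernel in $W^t$. Let $P_t$ be the set of coordinates that vanish on $W^{t+1}$ but not on $W^t$. Then $W^{w+1}=0$, and $P_0,\dots,P_w$ is a partition of $I$ into nonempty sets.
\item \emph{Polynomials $c_i$.} For $t\ge1$, the projection of $W^t$ to the coordinates in $P_t$ has kernel $W^{t+1}$. Its image is a line whose nonzero vectors have no zero entry. Through any one coordinate, the polynomial vectors on this line are identified with a nonzero left ideal of $\cR$. By \ref{p:ring}, they are the left multiples of a single vector $(c_i)_{i\in P_t}$. Put $e_t=\max_{i\in P_t}\deg c_i$.
\item \emph{Bases.} For $t\ge1$ and $l\in[\ell]$, choose a basis $B_{t,l}$ of $V_{P_t}\cap E_l$ and indices $i(u)\in P_t$ such that $u\in V_{i(u)}$ for every $u\in B_{t,l}$.
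\end{itemize}
Given $\beta$, define an $\Fq$-linear map $\psi_{t,l}:V_{P_t}\cap E_l\to\Fqm$ by
\[
\psi_{t,l}(u)=(c_{i(u)})_{[l]}(\beta(u))\qquad\text{for }u\in B_{t,l}.
\]

\begin{definition}\label{def:pred}
The vector $\beta$ is \emph{$(W,Y)$-predictable} if there are $t$, $l$ and $u\in B_{t,l}$ such that $u$ is the only element of $B_{t,l}$ outside $Y$, and
\[
\dim\ker(c_{i(u)})_{[l]}<r(h-1),\qquad
\psi_{t,l}(u)\in\big\langle\psi_{t,l}(u'):u'\in B_{t,l}\setminus\{u\}\big\rangle_{\Fq}.
\]
\end{definition}

\subsection{Main Result}

The first lemma shows that a span of solutions which is stable in the degree does not depend on any single column multiplier.

\begin{lemma}\label{lem:stable}
If $W_D(\cV)=W_{D+h-1}(\cV)$, then $W_D(\cV\cap Y)=W_D(\cV)$ for every block hyperplane $Y$.
\end{lemma}
\begin{IEEEproof}
One inclusion follows from $M(\cV)\subseteq M(\cV\cap Y)$. For the other, let $F\in M(\cV\cap Y)$ have degree less than $D$, and let $l$ be the block with $E_l\not\subseteq Y$. Then $F$ satisfies \eqref{eq:module} for $\cV$ in all other blocks. In block $l$, the left-hand side of \eqref{eq:module} is an $\Fq$-linear map on $\Rel_l(\cV)$ that vanishes on $\Rel_l(\cV\cap Y)$. By Lemma~\ref{lem:patterns}(b), its image has dimension at most $h-1$. By \ref{p:ann}, there is a nonzero $g$ of degree at most $h-1$ such that $g_{[l]}$ vanishes on this image. Then $gF\in M(\cV)$ by \ref{p:prod}, so $F\in W_{D+h-1}(\cV)=W_D(\cV)$.
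\end{IEEEproof}

The second lemma shows that a nonzero span of low-degree solutions predicts some column multiplier.

\begin{lemma}\label{lem:predict}
If $D\le\kappa$ and $W=W_D(\cV)\ne0$, then $\beta$ is $(W,Y)$-predictable for some block hyperplane $Y$.
\end{lemma}
\begin{IEEEproof}
\emph{(Step 1: a degree bound.)} Let $N=M(\cV)\cap W$. By \ref{p:ring}, every vector of $W$ can be multiplied into $N$ by a nonzero element of $\cR$. So the projection of $N\cap W^t$ to the coordinates in $P_t$ is a nonzero module. It is generated by $(g_tc_i)_{i\in P_t}$ for some nonzero $g_t\in\cR$.

For large $A$, consider the left $\Fqm$-space of the elements of $N$ of degree less than $A$. Filtering it by the spaces $W^t$ shows that its dimension is at most $\sum_{t=1}^w(A-\deg g_t-e_t)$. On the other hand, $N$ contains $w$ vectors of degree at most $D-1$ that are independent over $\cD$. Their combinations with coefficients of degree at most $A-D$ form a subspace of dimension $w(A-D+1)$. Comparing the two bounds gives
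\begin{equation}\label{eq:degree}
\sum_{t=1}^w(\deg g_t+e_t)\le w(D-1)<w\kappa .
\end{equation}
Let $U_t=V_{P_t}\cap V_{P_0\cup\dots\cup P_{t-1}}$. By Lemma~\ref{lem:patterns}(a) and \eqref{eq:degree}, there is a $t$ with $\dim U_t>\deg g_t+e_t$. We fix this $t$.

\emph{(Step 2: the maps $\psi_{t,l}$ have large kernels in total.)} Choose $F\in N\cap W^t$ with $F_i=g_tc_i$ for $i\in P_t$. Let $v\in U_t\cap E_l$, and write $v=\sum_{u\in B_{t,l}}\lambda_uu$. We build a relation $(u_i)\in\Rel_l(\cV)$ as follows. For $i\in P_t$, put $u_i=\sum_{u:\,i(u)=i}\lambda_uu$. For $i\in P_0\cup\dots\cup P_{t-1}$, choose $u_i\in V_i\cap E_l$ with sum $-v$. Set the remaining $u_i$ to zero. The coordinates of $F$ in $P_0\cup\dots\cup P_{t-1}$ vanish, so \eqref{eq:module} becomes
\[
(g_t)_{[l]}\big(\psi_{t,l}(v)\big)=0 .
\]
By \ref{p:roots}, we get $\sum_l\dim\psi_{t,l}(U_t\cap E_l)\le\deg g_t$. Therefore
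\begin{equation}\label{eq:kernels}
\sum_l\dim\ker\psi_{t,l}\ge\dim U_t-\deg g_t>e_t .
\end{equation}

\emph{(Step 3: choosing the block.)} Call $l$ \emph{exceptional} if $\dim\ker(c_i)_{[l]}\ge r(h-1)$ for some $i\in P_t$. Since $|P_t|\le h-1$, \ref{p:roots} gives $\sum_{i\in P_t}\sum_l\dim\ker(c_i)_{[l]}\le(h-1)e_t$. So there are at most $e_t/r$ exceptional blocks, and they contribute at most $e_t$ to the left-hand side of \eqref{eq:kernels}. Hence $\psi_{t,l}$ has a nonzero kernel for some $l$ that is not exceptional. Then, for some $u\in B_{t,l}$, the value $\psi_{t,l}(u)$ lies in the span of the values at the other basis vectors. Take a block hyperplane $Y$ that contains $B_{t,l}\setminus\{u\}$ but not $u$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Claim~\ref{claim}]
Put $D_j=k+j(h-1)$. Let $\cB_Y$ be the set of all $\beta$ such that, for some $j\in\{0,\dots,h-2\}$, the space $W=W_{D_j}(\cV\cap Y)$ is nonzero and $\beta$ is $(W,Y)$-predictable.

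(i) Take a nonconstant solution and subtract $x_{i_0}$ from all its entries. This gives a nonzero element of $M(\cV)$ of degree less than $k$. Thus $W_{D_0}(\cV)\subseteq\dots\subseteq W_{D_{h-1}}(\cV)$ are $h$ nonzero spaces of dimension at most $h-1$. So $W_{D_j}(\cV)=W_{D_{j+1}}(\cV)$ for some $j\le h-2$. Call this space $W$. Since $D_j\le k+\gamma\le\kappa$, Lemma~\ref{lem:predict} gives a $Y$ for which $\beta$ is $(W,Y)$-predictable. By Lemma~\ref{lem:stable}, $W=W_{D_j}(\cV\cap Y)$. Hence $\beta\in\cB_Y$.

(ii) Fix $Y$ and $\beta|_Y$. There are at most $(h-1)^2$ pairs $(j,t)$. The index $j$ determines $W=W_{D_j}(\cV\cap Y)$ and all the data attached to it. In Definition~\ref{def:pred}, the block $l$ is determined by $Y$, and then $u$ is determined by $t$. The values $\psi_{t,l}(u')$ with $u'\ne u$ depend only on $\beta|_Y$, and they span a space of dimension at most $r-1$. The value $\beta(u)$ lies in the preimage of this space under a fixed map whose kernel has dimension at most $r(h-1)-1$. This leaves at most $q^{rh-2}$ possibilities for $\beta(u)$. Finally, $\beta(u)$ and $\beta|_Y$ determine $\beta$.
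\end{IEEEproof}

\section{Conclusion and Outlook}

We showed that LRS codes achieve list-decoding capacity in the sum-rank metric with an extension degree proportional to the block length. Over the same fields, one code fulfills all sum-rank support constraints with linear slack. No slack is needed for a bounded number of constraint types.

Several questions remain. Our codes are random, and we give no efficient list decoder. For radius $1-R-\eps$, there is a gap between our ratio $m/r=O(1/\eps^2)$ and the lower bound of order $1/\eps$ in Remark~\ref{rem:lower}. Theorem~\ref{thm:exact} improves the field size of Theorem~\ref{thm:source} only when $2rh+h^2$ is below about $k$, and we have not been able to remove its dependence on $h$. Our method also does not settle the conjecture of \cite{LWWS} that $q\ge n$ suffices in Theorem~\ref{thm:gmmds}.

\appendices

\section{Proof of Lemma~\ref{lem:dual}}\label{app:dual}

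Define bijections of $\Fqm^n$ by $(Tx)_j=a_{l(j)}x_j^q$ and $(T'x)_j=a_{l(j)}^{-1}x_j^q$. They and their inverses preserve admissibility, and $\langle Tx,T'y\rangle=\langle x,y\rangle^q$. The rows of $\bG_k(\beta)$ are $T^i\beta$ for $0\le i<k$.

The vectors $T^i\beta$ with $k-n<i<k$ generate an $[n,n-1]$ LRS code. Write it as $\alpha^\perp$. A nonzero $u\in E_l$ with $\alpha(u)=0$ would be a word of weight one in this code of distance two. So $\alpha$ is admissible. For $0\le i<k$ and $0\le j<n-k$ we have
\[
\langle T^i\beta,T'^j\alpha\rangle=\langle T^{i-j}\beta,\alpha\rangle^{q^j}=0 .
\]
The dual code therefore contains the LRS code generated by the vectors $T'^j\alpha$. Both have dimension $n-k$, so they are equal.

\section{Proof of Theorem~\ref{thm:exact}}\label{app:exact}

Necessity was shown before \eqref{eq:hall}. For sufficiency, put $d=n-k$. Let $(V_i)_{i\in I}$ be the distinct spaces among $Z_1^\perp,\dots,Z_k^\perp$, let $k_i$ be their multiplicities, and put $k_\Omega=\sum_{i\in\Omega}k_i$. Condition \eqref{eq:hall} gives
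\begin{equation}\label{eq:dualhall}
\dim V_\Omega\ge d+k_\Omega\qquad\text{for all nonempty }\Omega\subseteq I.
\end{equation}
If $|I|=1$, then all $Z_i$ are zero and there is nothing to prove. So let $2\le|I|\le h$.

Let $\K$ be an algebraically closed field of infinite transcendence degree over $\Fq$. Call $\bH\in\K^{d\times n}$ \emph{good} if it has rank $d$ on every $V_i\otimes\K$, and $\ker\bH$ has a basis consisting of $k_i$ vectors from $\cC(V_i)$ for each $i$. Row operations preserve goodness. If a good matrix has entries in $\Fqm$, then by Rado's theorem such a basis also exists over $\Fqm$. By Lemma~\ref{lem:dual}, it suffices to show that, for arbitrary representatives $a_l$, the matrix $\bG_d(\beta)$ is good for some admissible $\beta$.

\begin{lemma}\label{lem:open}
If $\bH_0$ is good, then there is a polynomial $Q$ over $\K$ in the entries of a $d\times n$ matrix, of degree at most $h-1$ in each column, such that $Q(\bH_0)\ne0$ and every $\bH$ with $Q(\bH)\ne0$ is good.
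\end{lemma}
\begin{IEEEproof}
Let $S_i\subseteq V_i\otimes\K$ be spanned by the $k_i$ basis vectors and by $d$ vectors with independent images under $\bH_0$. Fix $i_0\in I$, and let $Q(\bH)$ be the determinant of the map
\[
\bigoplus_{i\in I}S_i\to\K^n\oplus(\K^d)^{I\setminus\{i_0\}},\qquad
(v_i)\mapsto\Big(\sum_iv_i,\ (\bH v_i)_{i\ne i_0}\Big).
\]
Both spaces have dimension $k+|I|d$. A column of $\bH$ enters linearly, through a map of rank at most $|I|-1$, which gives the degree bound. The map is injective exactly when the sum of the spaces $S_i\cap\ker\bH$ is direct. So $Q(\bH_0)\ne0$.

If $Q(\bH)\ne0$, then surjectivity shows that $\bH$ has rank $d$. The spaces $S_i\cap\ker\bH$ have dimension at least $k_i$, and their direct sum lies in the $k$-dimensional space $\ker\bH$. So equality holds for each $i$, and $\bH$ is good.
\end{IEEEproof}

The next lemma is a form of Lov\'asz's theorem on generic hyperplane sections \cite{Lovasz}. We include a proof by differentiation, in the manner of \cite{LY}.

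\begin{lemma}\label{lem:dilworth}
Let $W_i\subseteq\K_0^n$, $i\in\Omega$, be nonzero subspaces over a field $\K_0$, and let $\xi=(\xi_1,\dots,\xi_n)$ be indeterminates. Write $W_P=\sum_{i\in P}W_i$ and $W'=(W\otimes\K_0(\xi))\cap\xi^\perp$. Then $\dim\sum_iW_i'=\sum_{P\in\cP}(\dim W_P-1)$ for some partition $\cP$ of $\Omega$.
\end{lemma}
\begin{IEEEproof}
If the sum of the $W_i'$ is direct, take the partition into singletons. Otherwise choose a relation $\sum_{i\in P}w_i=0$ with $0\ne w_i\in W_i'$ and $P\ne\varnothing$ minimal. The $w_i$ then have rank $|P|-1$. So the vectors $(w_{i,j})_{i\in P}$, $j\in[n]$, span the space of all vectors with coordinate sum zero.

Let $\partial_j=\partial/\partial\xi_j$. Then $\partial_jw_i\in W_i\otimes\K_0(\xi)$, $\sum_i\partial_jw_i=0$, and $\langle\xi,\partial_jw_i\rangle=-w_{i,j}$. Let $v=\sum_{i\in P}v_i\in W_P'$ with $v_i\in W_i\otimes\K_0(\xi)$. The numbers $\langle\xi,v_i\rangle$ sum to zero. By adding a combination of the relations $(\partial_jw_i)_i$, we can make all of them zero. Hence $\sum_{i\in P}W_i'=W_P'$. Replace $(W_i)_{i\in P}$ by $W_P$ and use induction on $|\Omega|$.
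\end{IEEEproof}

Let $z\in\Fq^n$ have entries $z_j=N_m(a_{l(j)})$, and multiply vectors entrywise. A \emph{shape} is a tuple $\lambda=(\lambda_s)$ of nonnegative integers. It is \emph{balanced} if its parts differ by at most one. For vectors $b_s\in\K^n$, let $\bH_\lambda(b)$ be the matrix with rows $z^eb_s$ for $0\le e<\lambda_s$. We have $N_{s+em}(a_l)=N_m(a_l)^eN_s(a_l)$. Hence, up to the order of the rows,
\begin{equation}\label{eq:shape}
\bG_d(\beta)=\bH_\lambda(b),\qquad b_{s,j}=N_s(a_{l(j)})\,\beta_j^{q^s}\quad(0\le s<m),
\end{equation}
where $\lambda$ is balanced, has $m$ parts and has sum $d$.

\emph{(Step 1: there is a good matrix of some shape with $m$ parts.)} Put $\delta=\min\{\gamma,d\}$. We first find a matrix $\bH_1$ with $d-\delta$ rows, of a shape with $m-\delta$ parts, that has full row rank on every $V_i$ and satisfies
\begin{equation}\label{eq:surplus}
\dim\sum_{i\in\Omega}\cC(V_i)\ge\delta+k_\Omega\qquad\text{for all nonempty }\Omega\subseteq I.
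\end{equation}
If $\delta=d$, the empty matrix works by \eqref{eq:dualhall}.

Otherwise, let $m'=m-\gamma\ge2rh$. Let $\bH_1$ have a balanced shape with $m'$ parts and sum $d-\gamma$, with algebraically independent entries $b_{s,j}$. Since the norm is surjective, there are representatives in $\mathbb F_{q^{m'}}$ with the same norms as the $a_l$. By \eqref{eq:shape}, all the corresponding matrices $\bG_{d-\gamma}(\beta)$ over $\mathbb F_{q^{m'}}$ are specializations of $\bH_1$, and ranks cannot increase under specialization. Taking $\beta$ admissible shows, by \ref{p:roots}, that $\bH_1$ has full row rank on every $V_i$.

Now consider a minimal $d$-heavy pattern with at most $h$ members. By Claim~\ref{claim} and \eqref{eq:theta}, it has a nonconstant solution for at most a fraction $q^{2rh-1-m'}<1$ of all $\beta$. It therefore has only constant solutions for $\bH_1$. So $\bH_1$ is $(h,d)$-rigid, and \eqref{eq:surplus} follows from Lemma~\ref{lem:span} and \eqref{eq:dualhall}.

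Append $\delta$ rows of new indeterminates to $\bH_1$, one at a time. Each row raises the rank on every $V_i$, because $\cC(V_i)\ne0$. By Lemma~\ref{lem:dilworth}, it turns \eqref{eq:surplus} into the same inequality with $\delta-1$ in place of $\delta$, since $\sum_{P\in\cP}(\delta-1+k_P)\ge\delta-1+k_\Omega$ for $\delta\ge1$. The final matrix is good by Rado's theorem. Each new row is a part of size one, so its shape has $m$ parts.

\emph{(Step 2: balancing the shape.)} This is the classical degeneration of a rational normal scroll to a less balanced one, read backwards. Suppose that $\bH_\lambda(b)$ is good and, say, $\lambda_1\ge\lambda_2+2$. Replace $(\lambda_1,\lambda_2)$ by $(\lambda_1-1,\lambda_2+1)$, and replace $b_2$ by $z^{\lambda_1-\lambda_2-1}b_1+\eta b_2$ with $\eta\in\K\setminus\{0\}$. Row operations turn the rows of these two parts into
\[
z^eb_1\ \ (e<\lambda_1-1),\qquad z^eb_2\ \ (e<\lambda_2),\qquad z^{\lambda_1-1}b_1+\eta z^{\lambda_2}b_2 .
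\]
Setting $\eta=0$ in this matrix gives back $\bH_\lambda(b)$. By Lemma~\ref{lem:open}, it is good for all but finitely many $\eta$. Each such step decreases $\sum_s\lambda_s^2$, so we reach a good matrix of balanced shape.

\emph{(Step 3: returning to $\Fqm$.)} Apply Lemma~\ref{lem:open} to this matrix. Then $Q(\bH_\lambda(b))$ is a nonzero polynomial in $b$. Let $\omega_1,\dots,\omega_m$ be a basis of $\Fqm$ over $\Fq$, and substitute
\[
b_{s,j}=N_s(a_{l(j)})\sum_{t=1}^mx_{j,t}\,\omega_t^{q^s}.
\]
The Moore matrix $(\omega_t^{q^s})$ is invertible, so we obtain a nonzero polynomial in the variables $x_{j,t}$. Its degree in each variable is at most $h-1$. Multiply it by the minors $\det(x_{j,t})_{l(j)=l,\,t\le n_l}$ for all $l\in[\ell]$. The product is nonzero and has degree at most $h<q$ in each variable. It is therefore nonzero at some point with coordinates in $\Fq$. At this point, $\beta_j=\sum_tx_{j,t}\omega_t$ defines an admissible vector, and $\bG_d(\beta)$ is good by \eqref{eq:shape}. This completes the proof.

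\begin{thebibliography}{99}
\bibitem{DSY} S.~H. Dau, W.~Song, and C.~Yuen, ``On the existence of MDS codes over small fields with constrained generator matrices,'' in \emph{Proc. ISIT}, 2014.
\bibitem{Lovett} S.~Lovett, ``MDS matrices over small fields: A proof of the GM-MDS conjecture,'' in \emph{Proc. FOCS}, 2018.
\bibitem{YH} H.~Yildiz and B.~Hassibi, ``Optimum linear codes with support-constrained generator matrices over small fields,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, 2019.
\bibitem{YHGab} H.~Yildiz and B.~Hassibi, ``Gabidulin codes with support constrained generator matrices,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, 2020.
\bibitem{LWWS} H.~Liu, H.~Wei, A.~Wachter-Zeh, and M.~Schwartz, ``Linearized Reed-Solomon codes with support-constrained generator matrix and applications in multi-source network coding,'' arXiv preprint, first version Dec. 2022.
\bibitem{BGM} J.~Brakensiek, S.~Gopi, and V.~Makam, ``Generic Reed-Solomon codes achieve list-decoding capacity,'' in \emph{Proc. STOC}, 2023.
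\bibitem{ST} C.~Shangguan and I.~Tamo, ``Combinatorial list-decoding of Reed-Solomon codes beyond the Johnson radius,'' in \emph{Proc. STOC}, 2020.
\bibitem{GZ} Z.~Guo and Z.~Zhang, ``Randomly punctured Reed-Solomon codes achieve the list decoding capacity over polynomial-size alphabets,'' in \emph{Proc. FOCS}, 2023.
\bibitem{AGL} O.~Alrabiah, V.~Guruswami, and R.~Li, ``Randomly punctured Reed--Solomon codes achieve list-decoding capacity over linear-sized fields,'' in \emph{Proc. STOC}, 2024.
\bibitem{LMS} M.~Levi, J.~Mosheiff, and N.~Shagrithaya, ``Random Reed-Solomon codes and random linear codes are locally equivalent,'' in \emph{Proc. FOCS}, 2025.
\bibitem{GXYZ1} Z.~Guo, C.~Xing, C.~Yuan, and Z.~Zhang, ``Random Gabidulin codes achieve list decoding capacity in the rank metric,'' in \emph{Proc. FOCS}, 2024; arXiv:2404.13230, with erratum of July 2026.
\bibitem{GXYZ2} Z.~Guo, C.~Xing, C.~Yuan, and Z.~Zhang, ``Gabidulin codes achieve list decoding capacity with an order-optimal column-to-row ratio,'' in \emph{Proc. APPROX/RANDOM}, 2025.
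\bibitem{YZ} C.~Yuan and R.~Zhu, ``Random Gabidulin codes achieve list decoding capacity over arbitrary base fields,'' arXiv:2612.01276, 2026.
\bibitem{Zullo} F.~Zullo, ``Random puncturings of MRD codes and the Ultimate GM-MRD conjecture,'' arXiv:2612.18372, 2026.
\bibitem{MP} U.~Mart\'inez-Pe\~nas, ``Skew and linearized Reed--Solomon codes and maximum sum rank distance codes over any division ring,'' \emph{J. Algebra}, vol.~504, 2018.
\bibitem{MSK} U.~Mart\'inez-Pe\~nas, M.~Shehadeh, and F.~R. Kschischang, ``Codes in the sum-rank metric: Fundamentals and applications,'' \emph{Found. Trends Commun. Inf. Theory}, vol.~19, 2022.
\bibitem{PR} S.~Puchinger and J.~Rosenkilde, ``Bounds on list decoding of linearized Reed-Solomon codes,'' in \emph{Proc. ISIT}, 2021.
\bibitem{LBW} Y.~Liu, A.~Baumeister, and A.~Wachter-Zeh, ``On the list-decodability of random (linear) sum-rank metric codes,'' arXiv:2503.10234, 2025.
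\bibitem{HB} F.~H\"ormann and H.~Bartz, ``Interpolation-based decoding of folded variants of linearized and skew Reed-Solomon codes,'' arXiv:2303.15195, 2023.
\bibitem{SYZ} K.~Shang, C.~Yuan, and R.~Zhu, ``Explicit list-decodable linearized Reed-Solomon and folded linearized Reed-Solomon subcodes,'' arXiv:2602.05462, 2026.
\bibitem{CZ} Y.~Chen and Z.~Zhang, ``Explicit folded Reed-Solomon and multiplicity codes achieve relaxed generalized Singleton bounds,'' in \emph{Proc. STOC}, 2025.
\bibitem{Rado} R.~Rado, ``A theorem on independence relations,'' \emph{Quart. J. Math.}, vol.~13, 1942.
\bibitem{Ore} O.~Ore, ``Theory of non-commutative polynomials,'' \emph{Ann. Math.}, vol.~34, 1933.
\bibitem{MK} U.~Mart\'inez-Pe\~nas and F.~R. Kschischang, ``Reliable and secure multishot network coding using linearized Reed-Solomon codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, 2019.
\bibitem{GY} M.~Gadouleau and Z.~Yan, ``Packing and covering properties of rank metric codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.
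\bibitem{Lovasz} L.~Lov\'asz, ``Flats in matroids and geometric graphs,'' in \emph{Combinatorial Surveys}. Academic Press, 1977.
\bibitem{LY} L.~Lov\'asz and Y.~Yemini, ``On generic rigidity in the plane,'' \emph{SIAM J. Algebraic Discrete Methods}, vol.~3, 1982.
\end{thebibliography}
\end{document}
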